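\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\algA}{\mathbf A}
\newcommand{\algC}{\mathbf C}
\newcommand{\algF}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SD}{\mathrm{SD}(\wedge)}
\newcommand{\compP}{\textsf{P}}
\newcommand{\EXP}{\textsf{EXPTIME}}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A complexity dichotomy for regular Maltsev conditions in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

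\section{Introduction}

This paper is about the cost of deciding whether a finite idempotent algebra
has terms that satisfy a fixed finite set $\Sigma$ of identities. Such a set is
a \emph{strong Maltsev condition}, and the decision problem is called
\emph{$\Sigma$-testing}.

Without idempotence, many familiar conditions are $\EXP$-complete to
test~\cite{FV,Horowitz}. For idempotent algebras there are polynomial time tests
for Maltsev and majority terms~\cite{FV}, edge terms~\cite{Horowitz},
Hagemann--Mitschke terms~\cite{VW}, weak near unanimity terms~\cite{Kazda} and
cyclic terms~\cite{KaKo}. Kazda and Valeriote~\cite{KV} gave such a test for
every condition described by a pattern path. They asked about patterns other
than paths and about conditions for congruence semidistributivity, and they
conjectured that every strong, linear, idempotent condition can be tested in
polynomial time. Linearity matters here, since testing for a semilattice term is
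$\EXP$-complete~\cite{FNV}. The problem of characterizing the tractable
conditions is pointed out in~\cite{KOVZ}.

Our goal is to locate the boundary of tractability exactly, within a large class
of linear conditions. We consider any number of idempotent operations, of any
arities, subject to any identities $t_i(\dots)\approx t_j(\dots)$ in which the
variables $x,y$, and no others, appear on each side. We call these conditions
\emph{regular}. The class contains the standard descriptions of congruence
meet-semidistributivity in locally finite varieties~\cite{KKVW,JMMM}.

We prove that \emph{for every regular condition $\Sigma$ that implies congruence
meet-semidistributivity, $\Sigma$-testing is either in $\compP$ or
$\EXP$-complete}. The two cases are separated by an easily checked property of a
graph drawn from $\Sigma$. Up to equivalence in finite algebras, only two of
these conditions are tractable: meet-semidistributivity itself, and
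meet-semidistributivity together with a commutative binary term. The tractable
conditions are also exactly those that can be checked locally, so in this class
the local to global method of~\cite{KV} reaches everything that any polynomial
time algorithm can. See Theorem~\ref{thmMain} and Corollary~\ref{corDichotomy}.

The hardness half holds for regular conditions whether or not they imply
meet-semidistributivity. In particular the conjecture of~\cite{KV} fails, and it
fails for very short conditions. It is $\EXP$-complete to test for a term with
\begin{equation}\label{eqFour}
 t(x,y,y,y)\approx t(y,y,x,x)\approx t(x,x,y,x),
\end{equation}
although either a Maltsev term or a commutative binary term will produce one.

The closest earlier work on the tractable half is that of Brady~\cite{Brady} and
of Dragani\'c, Markovi\'c, Uljarevi\'c and Zahirovi\'c~\cite{DMUZ}, who
determined which two-variable conditions hold in all locally finite
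meet-semidistributive varieties. We use their result. The main new step is the
hardness half. We do not classify all linear conditions;
Section~\ref{secConclusion} says what is left.

\section{Preliminaries}

All algebras are finite and are given by the tables of finitely many basic
operations. We write $\Sg(X)$ for the subuniverse generated by $X$. An algebra
\emph{satisfies} $\Sigma$ if the symbols of $\Sigma$ can be interpreted as term
operations so that all its identities hold. The input to $\Sigma$-testing is
always idempotent. The problem lies in $\EXP$, because one can list all term
operations of a fixed arity.

We say that $\algA$ \emph{is $\SD$} if it generates a congruence
meet-semidistributive variety. A \emph{commutative term} is a binary term with
$c(x,y)\approx c(y,x)$. We rely on three known theorems. The first combines
\cite[Theorem~9.10]{HM} with \cite{Szendrei,Valeriote}.

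\begin{theorem}\label{thmAffine}
An idempotent algebra $\algA$ fails to be $\SD$ if and only if some quotient of
a subalgebra of $\algA$ has the following form. Its universe is a nonzero vector
space over some $\Z_p$, and each of its term operations is $\sum_l\alpha_lx_l$
for linear maps $\alpha_l$ that add up to the identity.
\end{theorem}

A \emph{subdirect instance} over $\algF$ consists of finitely many unknowns and
constraints. A constraint requires a tuple of distinct unknowns to lie in a
given subdirect subuniverse of a power of $\algF$. A \emph{step} from one
unknown to another is a constraint that contains both, and its relation is the
projection of the constraint to those two coordinates. The relation of a walk is
the relational product of the relations of its steps.

\begin{theorem}[Kozik \cite{KozikPQ}]\label{thmPQ}
Let $\algF$ be idempotent and $\SD$. A subdirect instance over $\algF$ has a
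solution provided that, whenever $p$ and $q$ are the relations of two closed
walks at the same unknown and $a\in F$, we have $(a,a)\in(p\circ q)^j\circ p$
for some $j\ge0$.
\end{theorem}

\begin{theorem}[Kozik \cite{KozikEXP}]\label{thmSMP}
There is an algebra $\algC$ for which the following problem is $\EXP$-complete:
given $n$ and $g_1,\dots,g_r,b\in C^n$, decide whether $b\in\Sg(g_1,\dots,g_r)$.
\end{theorem}

Put $\Phi=\{-1,0,1\}$. Vectors over $\Phi$ are compared and added coordinatewise,
as integer vectors. A map is \emph{odd} if it commutes with negation. Let
$\lex(z)$ be the first nonzero entry of $z$, or $0$ if there is none. The map
$\lex$ is monotone and odd.

A finite graph is a \emph{core} if all its endomorphisms are automorphisms.
Every finite graph retracts onto a core. No vertex $v$ of a core has its
neighbourhood contained in that of another vertex $w$, since otherwise moving
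$v$ to $w$ would be an endomorphism. Hence all degrees in a connected
nonbipartite core are at least two.

\section{Regular Maltsev conditions}

\subsection{Row digraphs}

For $h\in\{-1,1\}^k$, let $h(x,y)$ be the $k$-tuple with $x$ in place of $-1$
and $y$ in place of $1$. Thus $(-h)(x,y)=h(y,x)$.

\begin{definition}
A \emph{regular condition} $\Sigma$ has symbols $t_1,\dots,t_m$ of arities
$k_1,\dots,k_m$. It requires every $t_i$ to be idempotent, and its other
identities have the form
\begin{equation}\label{eqIdentity}
 t_i(h(x,y))\approx t_j(h'(x,y)),\qquad h,h'\text{ nonconstant.}
\end{equation}
\end{definition}

Let $N_i$ consist of the vectors that occur with $t_i$ in these identities and
of their negatives. A \emph{row} is a pair $(i,h)$ with $h\in N_i$, and its
negative is $(i,-h)$. The \emph{row digraph} has the rows as vertices, and two
kinds of arcs:
\begin{itemize}
\item each identity~\eqref{eqIdentity} gives \emph{links}, in both directions,
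  between $(i,h)$ and $(j,h')$ and between $(i,-h)$ and $(j,-h')$;
\item there is an \emph{order arc} from $(i,h)$ to $(i,h')$ whenever $h\le h'$.
\end{itemize}
If $\rho\to\rho'$ is an arc, then so is $-\rho'\to-\rho$. A row is \emph{tied}
if it lies in the same strong component as its negative. In that case every row
of the component is tied. A row is \emph{reversible} if it is joined to its
negative by links alone.

The next observation is the usual analysis of 2-SAT~\cite{APT}.

\begin{observation}\label{obsSign}
Every odd map from the rows to $\Phi$ that does not decrease along arcs vanishes
on the tied rows. There is such a map $\nu$ that vanishes nowhere else.
\end{observation}
\begin{proof}
Such a map is constant on strong components, which gives the first claim. Number
the strong components by distinct integers so that no arc leads to a smaller
number. Let $\nu(\rho)$ be the sign of the number of $\rho$ minus the number of
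$-\rho$.
\end{proof}

We fix $\nu$ from now on.

\begin{definition}
The \emph{tie graph} of $\Sigma$ has the tied rows as its vertices. Two of them
are adjacent if they are $(i,h)$ and $(i,h')$ with $h+h'\le0$. We say that
$\Sigma$ has
\begin{itemize}
\item \emph{type I} if no row is tied;
\item \emph{type II} if the tie graph is bipartite and some row is reversible;
\item \emph{type III} in all other cases.
\end{itemize}
\end{definition}

The tie graph has no loops, and each of its vertices is adjacent to its own
negative. The type of $\Sigma$ can be computed in time polynomial in the length
of $\Sigma$.

\subsection{Example gallery}

\subsubsection{Weak near unanimity terms}\label{exWNU}
The condition $W$ of~\cite{KKVW} asks for a ternary and a quaternary term that
take one common value on all tuples with a single $y$. Send the rows with a
single entry $1$ to $-1$, and their negatives to $1$. This map is odd and does
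not decrease along arcs, so $W$ has type~I. Adding a commutative term on a new
symbol gives a condition of type~II.

\subsubsection{A triangle}
Consider the identities
\[
 t(y,x,x)\approx t(x,y,y),\quad t(x,y,x)\approx t(y,x,y),\quad
 t(x,x,y)\approx t(y,y,x).
\]
All rows are reversible, and the three rows on the left sides are pairwise
adjacent. The condition has type~III.

\subsubsection{A bipartite condition of type III}
Let $h_1,h_2,h_3$ be the three vectors in~\eqref{eqFour}, in order. The links
join them to one another and their negatives to one another, so no row is
reversible. They are tied, because $-h_2\le h_1$ and $h_2\le-h_3$. The tie graph
is bipartite, with parts $\{h_1,-h_2,h_3\}$ and $\{-h_1,h_2,-h_3\}$. The
condition is satisfied by $p(x_2,x_4,x_3)$ when $p$ is a Maltsev term, and by
$c(x_1,x_3)$ when $c$ is commutative.

\subsubsection{Arbitrary graphs}
Given a graph $\Gamma$, let $t$ have one argument for each independent set of
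$\Gamma$, including the empty set. For a vertex $v$, let $h_v$ be $1$ exactly at
the sets that contain $v$, and impose $t(h_v(x,y))\approx t(h_v(y,x))$. The tie
graph is $\Gamma$ with a pendant vertex attached to each vertex. So the type is
II if $\Gamma$ is bipartite and III if it is not. This is the same dividing line
as in the theorem of Hell and Ne\v set\v ril on graph colouring~\cite{HN}.

\subsection{The dichotomy}

\begin{theorem}\label{thmMain}
Let $\Sigma$ be a regular condition.
\begin{enumerate}[(a)]
\item If $\Sigma$ has type I, then every idempotent $\SD$ algebra satisfies it.
\item If $\Sigma$ has type II, then an idempotent $\SD$ algebra satisfies it if
  and only if the algebra has a commutative term.
\item If $\Sigma$ has type III, then $\Sigma$-testing is $\EXP$-complete, even
  when the input is restricted to $\SD$ algebras.
\end{enumerate}
\end{theorem}

Part (a) is contained in~\cite{Brady,DMUZ}. We prove (a) and (b) in
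Section~\ref{secEasy} and (c) in Section~\ref{secHard}. First we draw the
consequences.

Say that $\Sigma$ \emph{implies $\SD$} if every idempotent algebra that
satisfies it is $\SD$. Say that $\Sigma$ \emph{holds at} a pair $(a,b)\in A^2$
if some terms of $\algA$ make all its identities true for $(x,y)=(a,b)$ and for
$(x,y)=(b,a)$.

\begin{observation}\label{obsAffine}
If $\Sigma$ holds at every pair of an idempotent algebra $\algA$ that is not
$\SD$, then $(\Z_p;x-y+z)$ satisfies $\Sigma$ for some prime $p$. Consequently,
$\Sigma$ implies $\SD$ if and only if it fails in all the algebras
$(\Z_p;x-y+z)$.
\end{observation}
\begin{proof}
Take the quotient from Theorem~\ref{thmAffine}. Then $\Sigma$ holds in it at a
pair $a\ne b$, say by the operations $\sum_l\alpha_{il}x_l$. Choose a linear
functional $\varphi$ with $\varphi(b-a)=1$, and put
$\beta_{il}=\varphi(\alpha_{il}(b-a))$. The operations $\sum_l\beta_{il}x_l$ on
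$\Z_p$ are idempotent and satisfy $\Sigma$. The second claim follows, since
$(\Z_p;x-y+z)$ is not $\SD$.
\end{proof}

For example, $W$ implies $\SD$, because $3\beta=4\beta=1$ has no solution in
$\Z_p$.

\begin{corollary}\label{corDichotomy}
Let $\Sigma$ be a regular condition that implies $\SD$. The following are
equivalent, and if they fail then $\Sigma$-testing is $\EXP$-complete.
\begin{enumerate}
\item $\Sigma$-testing is in $\compP$.
\item $\Sigma$ has type I or II.
\item An idempotent algebra satisfies $\Sigma$ whenever $\Sigma$ holds at each
  of its pairs.
\item The idempotent algebras that satisfy $\Sigma$ are either exactly the $\SD$
  algebras, or exactly the $\SD$ algebras with a commutative term.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thmMain}(c) and $\compP\ne\EXP$ give $(1)\Rightarrow(2)$ and the
claim about completeness. If $(i,h)$ is reversible, then $t_i(h(x,y))$ is
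commutative in any model of $\Sigma$. So $(2)\Rightarrow(4)$ follows from parts
(a) and (b).

For $(2)\Rightarrow(3)$, let $\Sigma$ hold at each pair of $\algA$. By
Observation~\ref{obsAffine}, $\algA$ is $\SD$, which settles type~I. In type~II,
every pair has a binary term that commutes on it. These terms are combined in
the standard way (see~\cite{KaKo}). If $c$ commutes on some pairs and $c'$
commutes on $(c(a,b),c(b,a))$, then $c'(c(x,y),c(y,x))$ commutes on the same
pairs and on $(a,b)$. So $\algA$ has a commutative term and satisfies $\Sigma$.

For $(3)\Rightarrow(1)$, fix $(a,b)$. For each $i$, generate the subuniverse of
$\algA^{N_i}$ that consists of the tuples $(u(h(a,b)))_{h\in N_i}$, where $u$ is
a term. Then try all ways of choosing one tuple from each subuniverse. As
$\Sigma$ is fixed, this takes polynomial time~\cite[Proposition~6.1]{FV}.
Finally, $(4)\Rightarrow(1)$ follows by applying what we have proved to the two
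conditions of Example~\ref{exWNU}.
\end{proof}

\section{From bipartite graphs to terms}\label{secEasy}

Call a set of nonconstant vectors in $\{-1,1\}^k$ \emph{intersecting} if any two
of its members have an entry $1$ in a common position. The following lemma is
due to Brady~\cite{Brady}; see also~\cite{DMUZ}. We include its short deduction
from Theorem~\ref{thmPQ}.

\begin{lemma}\label{lemBrady}
Let $\algA$ be idempotent and $\SD$, and let $\mathcal R$ be a finite collection
of intersecting sets. There are a binary term $v$ and terms $w_R$, for
$R\in\mathcal R$, such that $w_R(h(x,y))\approx v(x,y)$ for all $h\in R$.
\end{lemma}
\begin{proof}
Let $\algF$ be the free algebra on $x,y$ in the variety generated by $\algA$.
Take an unknown $\xi$ and unknowns $\xi_{R,h}$ for $h\in R\in\mathcal R$.
Require each $\xi_{R,h}$ to equal $\xi$. For each $R$, require
$(\xi_{R,h})_{h\in R}$ to lie in
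$\{(w(h(x,y)))_{h\in R}: w\text{ a term}\}$. The instance is subdirect, since
the vectors are nonconstant, and a solution gives the desired terms.

The relation of each step contains $(y,y)$, and it contains either $(x,x)$ or
both $(x,y)$ and $(y,x)$. Relational products inherit this property. So if $p,q$
belong to closed walks, then either $(x,x)\in p$, or
$(x,x)\in p\circ q\circ p$ by way of $x,y,y,x$. A subuniverse of $\algF^2$ that
contains $(x,x)$ and $(y,y)$ contains the whole diagonal. Hence
Theorem~\ref{thmPQ} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(a) and (b)]
Colour the tie graph properly with the colours $+$ and $-$. For each colour
$\epsilon$ let
\[
 R_i^\epsilon=\{h\in N_i:\nu(i,h)=1,\text{ or $(i,h)$ is tied and has colour }
 \epsilon\}.
\]
Suppose that $h,h'\in R_i^\epsilon$ have no common entry $1$. Then $h\le-h'$, so
$\nu(i,h)+\nu(i,h')\le0$. Thus both rows are tied, and they are adjacent and of
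the same colour, which is impossible. So $R_i^\epsilon$ is intersecting.
Lemma~\ref{lemBrady} provides a term $v$ and a term $w_i^\epsilon$ for each of
these sets.

In type~I put $t_i=w_i^+$. In type~II, if $c$ is a commutative term, put
$t_i=c(w_i^+,w_i^-)$. A tied row and its negative have different colours.
Therefore, for $h\in N_i$,
\[
 t_i(h(x,y))\approx
 \begin{cases}
  v(x,y)&\text{if }\nu(i,h)=1,\\
  v(y,x)&\text{if }\nu(i,h)=-1,\\
  c(v(x,y),v(y,x))&\text{if }\nu(i,h)=0.
 \end{cases}
\]
Since $\nu$ is constant along links, these terms satisfy $\Sigma$. Conversely, a
reversible row turns any terms satisfying $\Sigma$ into a commutative term.
\end{proof}

\section{From ties to computations}\label{secHard}

Let $\Sigma$ have type~III. Adjoining the condition $W$ on two new symbols
creates no tied rows, so we may work with the enlarged condition. The algebras
we build will always satisfy $W$. Thus they are $\SD$, and they satisfy the
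enlarged condition exactly when they satisfy the original one.

As in~\cite{FV,Horowitz}, we build an algebra in which the required terms become
available once a membership problem has been solved. Failed computations are
recorded by an error symbol, as in~\cite{Shriner}. The difficulty in the
idempotent case is that terms which work on parts of the algebra can often be
composed into terms that work everywhere. We must arrange that an unsuccessful
computation leaves a fault that no composition repairs.

\subsection{Voting operations}

For $z\in\Phi^{k_i}$ put
\begin{align*}
 \lo(z)&=\max\bigl(\{-1\}\cup\{\nu(i,h):h\in N_i,\ h\le z\}\bigr),\\
 \hi(z)&=\min\bigl(\{1\}\cup\{\nu(i,h):h\in N_i,\ h\ge z\}\bigr).
\end{align*}
Both functions are monotone, $\lo\le\hi$, and $\lo(-z)=-\hi(z)$. Define
$f_i(z)=\lex(z)$ if $(\lo(z),\hi(z))=(-1,1)$. Otherwise let $f_i(z)$ be the sign
of $\lo(z)+\hi(z)$. Let
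\[
 T_i=\{z\ne0:f_i(z)=0\},\qquad B_i(z)=\{(i,h)\text{ tied}:h\le z\}.
\]

\begin{observation}\label{obsVote}
\mbox{}
\begin{enumerate}[(a)]
\item The map $f_i$ is monotone and odd, and $f_i(h)=\nu(i,h)$ for $h\in N_i$.
\item If $z\ge0$ and $z\ne0$, then $f_i(z)=1$.
\item If $z\in T_i$, then $B_i(z)\neq\emptyset$. If $z,z'\in T_i$ and
  $z+z'\le0$, then every member of $B_i(z)$ is adjacent to every member of
  $B_i(z')$.
\end{enumerate}
\end{observation}
\begin{proof}
Order the six possible pairs $(\lo,\hi)$ coordinatewise. Those with positive sum
form an up-set and those with negative sum form a down-set. The other two,
$(0,0)$ and $(-1,1)$, are incomparable, and on them $f_i$ is $0$ and $\lex$
respectively. So $f_i$ is monotone. The rest of (a) is immediate. In (b), no
member of $N_i$ lies above $z$, so $\hi(z)=1$; also $\lex(z)=1$. In (c) we have
$\lo(z)=\hi(z)=0$, so some tied row lies below $z$. The last claim is the
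definition of adjacency.
\end{proof}

Taking $z'=-z$ shows that the members of $B_i(z)$ have a common neighbour
whenever $z\in T_i$. In particular, they lie in one component of the tie graph.

\subsection{Faults}

We next choose a set $D\subseteq\{-1,1\}$, idempotent operations $\chi_i$ on $D$
that satisfy $\Sigma$, and maps $\delta_i\colon T_i\to D\cup\{0\}$. The value
$\delta_i(z)$ will be the fault left at $z$, with $0$ meaning no fault.

\emph{Case 1: the tie graph is not bipartite.} Order its components by the
existence of homomorphisms, and choose a nonbipartite component that is maximal.
Let $K$ be a core onto which this component retracts. Call a component $H$
\emph{large} if $K$ maps homomorphically to it. By maximality, we can fix a
homomorphism $\pi_H\colon H\to K$ for each large $H$.

Let $D=\{1\}$. Put $\delta_i(z)=1$ if $B_i(z)$ lies in a large component $H$ and
$\pi_H$ is constant on $B_i(z)$. Otherwise put $\delta_i(z)=0$. If $z\le z'$ in
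$T_i$, then $\emptyset\ne B_i(z)\subseteq B_i(z')$. Hence
\begin{equation}\label{eqUp}
 z\le z'\text{ and }\delta_i(z)=0\quad\text{imply}\quad\delta_i(z')=0.
\end{equation}

\emph{Case 2: the tie graph is bipartite.} As $\Sigma$ has type~III, some row is
tied and no row is reversible. Let $D=\{-1,1\}$. Since no row is reversible,
there is an odd map from the rows to $D$ that is constant along links. For each
$i$, extend it to an odd idempotent operation $\chi_i$ on $D$. These operations
satisfy $\Sigma$.

Colour the tie graph properly by $D$, and let $\delta_i(z)$ be the common colour
of the members of $B_i(z)$. Then $\delta_i$ is never $0$, and for $z,z'\in T_i$,
\begin{equation}\label{eqFlip}
 z+z'\le0\quad\text{implies}\quad\delta_i(z')=-\delta_i(z).
\end{equation}

\subsection{The reduction}

Let $g_1,\dots,g_r,b\in C^n$, with $r\ge1$, be an instance of the problem in
Theorem~\ref{thmSMP}. Put
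\[
 Z=\{0\}\cup\bigl(D\times(C\cup\{\bot\})\bigr),\qquad E=\{-1,1\}\cup Z.
\]
The map $\sgn\colon E\to\Phi$ fixes $-1$ and $1$ and sends $Z$ to $0$. A pair
$(d,c)\in Z$ has \emph{fault} $d$ and \emph{key} $c$, and we set $\key(0)=\bot$.

Define $\mu_i\colon Z^{k_i}\to Z$ as follows. The all-zero tuple goes to $0$.
Every other tuple goes to a pair $(d,c)$. Here $c$ is the common key of the
entries if they all have the same key, and $\bot$ if they do not. To obtain $d$,
give each entry $0$ the fault of the first nonzero entry, and apply $\chi_i$ to
the faults.

The operations $\mu_i$ are idempotent and satisfy $\Sigma$. Indeed, substitute
distinct elements of $Z$ for $x,y$ in an identity~\eqref{eqIdentity}. Both
elements occur on both sides, so the keys agree. If one of the elements is $0$,
both sides have the fault of the other. If neither is, the faults agree because
the $\chi_i$ satisfy $\Sigma$.

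There are three kinds of \emph{instructions} $I$: the generators $g_q$, of arity
$0$; the basic operations of $\algC$, with their own arities; and a \emph{test},
of arity $1$. For $j\in[n]$, the instruction $I$ acts on keys by a map $I_j$. A
generator $g_q$ returns $g_q(j)$. A basic operation returns its value in
$\algC$, or $\bot$ if some argument is $\bot$. The test returns $\bot$.

For each $i$, each instruction $I$ and each $j\in[n]$, we define an operation
$t^j_{i,I}(\bar e;\bar e')$ on $E$. The tuple $\bar e$ has length $k_i$, and the
length of $\bar e'$ is the arity of $I$. Let $z=\sgn\bar e$ and
$\sigma=\lex(\sgn\bar e',f_i(z))$.
\begin{enumerate}[(i)]
\item If $\sigma\ne0$, the value is $\sigma$.
\item If $\sigma=0$ and $z=0$, the value is $\mu_i(\bar e)$.
\item If $\sigma=0$ and $z\ne0$, then $z\in T_i$. The value is $0$ if
  $\delta_i(z)=0$, and also if $I$ is the test and $\key(e'_1)=b(j)$. Otherwise
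  the value is $(\delta_i(z),I_j(\key\bar e'))$.
\end{enumerate}

The algebra $\algA$ has universe $E\times[n]$ and one basic operation $t_{i,I}$
for each $i$ and $I$. This operation returns the maximum $j$ of the second
coordinates of its arguments, and it applies $t^j_{i,I}$ to their first
coordinates. The algebra is idempotent. The set $E$ and the arities do not
depend on the instance, so the tables can be written in polynomial time.

\begin{lemma}\label{lemYes}
The algebra $\algA$ satisfies $W$. If $b\in\Sg(g_1,\dots,g_r)$, then $\algA$
satisfies $\Sigma$.
\end{lemma}
\begin{proof}
For $\bar e\in E^{k_i}$, let $f_i^+(\bar e)$ be $\mu_i(\bar e)$ if
$\bar e\in Z^{k_i}$, and $f_i(\sgn\bar e)\in\{-1,0,1\}\subseteq E$ otherwise.
The operations $f_i^+$ are idempotent and satisfy $\Sigma$. For $x,y\in Z$ this
was checked above. For $\{x,y\}=\{-1,1\}$ it holds because $\nu$ is constant
along links. If exactly one of $x,y$ lies in $Z$, then both sides of each
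identity equal the other one, by Observation~\ref{obsVote}(b) and oddness. The
maximum operations on $[n]$ also satisfy $\Sigma$, since its identities are
regular. So it is enough to obtain the operations $f_i^+\times\max$ as terms.

If $t_i$ is a symbol of $W$, then $T_i$ is empty and
$t_{i,g_1}=f_i^+\times\max$. This proves the first claim.

Now suppose that an expression in the basic operations of $\algC$ and the
generators has the value $b$. Apply the test to it, and replace each instruction
$I(\dots)$ in the result by $t_{i,I}(\bar x;\dots)$. This gives a term
$u_i(\bar x)$.

Evaluate $u_i$ at a tuple with first coordinates $\bar e$, and put
$z=\sgn\bar e$. All operations in $u_i$ receive the whole of $\bar x$, so they
all use the same $j$. If $f_i(z)\ne0$, they all return $f_i(z)$. If $z=0$, they
all return $\mu_i(\bar e)$. If $z\in T_i$ and $\delta_i(z)=0$, they all return
$0$. In the remaining case, the keys follow the computation of $b$ in coordinate
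$j$, and the final test returns $0$. Hence $u_i=f_i^+\times\max$.
\end{proof}

\subsection{Faults cannot be repaired}

From now on assume that $b\notin\Sg(g_1,\dots,g_r)$. For a $k$-ary term $u$ of
$\algA$, a vector $h\in\{-1,1\}^k$ and $j\in[n]$, let $u[h,j]\in E$ be the first
coordinate of $u((h_1,j),\dots,(h_k,j))$.

The sign of $t^j_{i,I}(\bar e;\bar e')$ is always $\sigma$, which is a monotone
odd function of the signs of the arguments. So $u[h]=\sgn u[h,j]$ does not depend
on $j$, and it is a monotone odd function of $h$. We say that $u$ is
\emph{clear at $h$} if $u[h,j]=0$ for every $j$.

Suppose that $u[h]=0$. Then $u$ is not a variable, say
$u=t_{i,I}(\bar s;\bar s')$. We have $\bar s'[h]=0$, and $\bar s[h]$ is either
$0$ or a member of $T_i$. We call $u$ \emph{passive at $h$} in the first case
and \emph{active at $h$} in the second.

\begin{lemma}\label{lemClear}
Let $u=t_{i,I}(\bar s;\bar s')$ and $u[h]=0$.
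\begin{enumerate}[(a)]
\item If $h+h'\le0$ and $u[h']=0$, then $\bar s[h]+\bar s[h']\le0$, and $u$ is
  active at both $h$ and $h'$ or at neither.
\item If $u$ is passive at $h$, then it is clear at $h$ if and only if all
  members of $\bar s$ are.
\item If $u$ is active at $h$, then it is clear at $h$ if and only if
  $\delta_i(\bar s[h])=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality in (a) follows from monotonicity and oddness. If $\bar s[h]=0$,
then $\bar s[h']\le0$ and $f_i(\bar s[h'])=0$. So $\bar s[h']=0$ by
Observation~\ref{obsVote}(b). The converse is symmetric. Part (b) holds because
$\mu_i$ returns $0$ only on the all-zero tuple.

For (c) we first show, by induction on a term $w$ with $w[h]=0$, that if the
vector $(\key w[h,j])_{j\in[n]}$ has no entry $\bot$, then it lies in
$\Sg(g_1,\dots,g_r)$. If $w$ is passive, this vector equals the vector of its
first argument. If $w$ is active, the vector is a generator, or it is a basic
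operation of $\algC$ applied to vectors of subterms that have no entry $\bot$.
This proves the claim.

In particular, no term has $b$ as its vector of keys. So the test in rule (iii)
fails for at least one $j$, and (c) follows from that rule.
\end{proof}

The next two lemmas deal with the two cases. In Case~1, all vertices of $K$
belong to one symbol of $\Sigma$, and we regard them as vectors.

\begin{lemma}\label{lemCase1}
In Case 1 the following hold for every term $u$.
\begin{enumerate}[(a)]
\item If $h\le h'$, $u[h]=u[h']=0$ and $u$ is clear at $h$, then $u$ is clear at
  $h'$.
\item Suppose that $u[h]=0$ for all vertices $h$ of $K$. Then, for each such
  $h$, the term $u$ is clear at $-h$ and is not clear at $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $u=t_{i,I}(\bar s;\bar s')$.

For (a), apply Lemma~\ref{lemClear}(a) to the pairs $h,-h'$ and $h',-h'$. It
shows that $u$ is passive at both $h$ and $h'$, or active at both. In the first
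case use Lemma~\ref{lemClear}(b) and the induction hypothesis. In the second use
Lemma~\ref{lemClear}(c) and~\eqref{eqUp}.

For (b), recall that $K$ is connected. By Lemma~\ref{lemClear}(a), $u$ is
passive at all the vectors $\pm h$ with $h\in K$, or active at all of them. If
it is passive, the induction hypothesis applies to each member of $\bar s$, and
Lemma~\ref{lemClear}(b) gives the result.

Suppose that $u$ is active. Put $z_h=\bar s[h]\in T_i$ and choose
$\psi(h)\in B_i(z_h)$. By Observation~\ref{obsVote}(c), $\psi$ is a homomorphism
from $K$ to the tie graph. Its image lies in one component $H$, which is
therefore large. As $K$ is a core, $\alpha=\pi_H\circ\psi$ is an automorphism of
$K$.

Fix $h\in K$. Each $\rho\in B_i(z_h)$ is adjacent to $\psi(h')$ for every
neighbour $h'$ of $h$. Thus $\pi_H(\rho)$ is adjacent to all neighbours of
$\alpha(h)$, and in a core this forces $\pi_H(\rho)=\alpha(h)$. Hence
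$\delta_i(z_h)=1$.

On the other hand, for every neighbour $h'$ of $h$ we have $z_{h'}\le-z_h$, so
$\psi(h')\in B_i(-z_h)$. There are at least two such neighbours, and $\alpha$ is
injective. So $\pi_H$ is not constant on $B_i(-z_h)$, and $\delta_i(-z_h)=0$.
Since $\bar s[-h]=-z_h$, Lemma~\ref{lemClear}(c) finishes the proof.
\end{proof}

In Case 2, define an involution of $Z$ by $0^*=0$ and $(d,c)^*=(-d,c)$. Its only
fixed point is $0$. It commutes with each $\mu_i$, because $\chi_i$ is odd.

\begin{lemma}\label{lemCase2}
In Case 2, no term is clear at any vector. Moreover, if $h+h'\le0$ and
$u[h]=u[h']=0$, then $u[h',j]=u[h,j]^*$ for all $j$.
\end{lemma}
\begin{proof}
Variables are never clear and the maps $\delta_i$ never vanish. So the first
claim follows by induction from Lemma~\ref{lemClear}(b) and (c).

We prove the second claim by induction on $u=t_{i,I}(\bar s;\bar s')$, using
Lemma~\ref{lemClear}(a). If $u$ is passive at both vectors, apply the induction
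hypothesis to $\bar s$, and use that $\mu_i$ commutes with the involution. If
$u$ is active at both, the induction hypothesis shows that each member of
$\bar s'$ has the same key at $(h,j)$ as at $(h',j)$. So rule (iii) either
returns $0$ both times, or returns two pairs with the same key. These pairs have
opposite faults by~\eqref{eqFlip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(c)]
By Theorem~\ref{thmSMP} and Lemma~\ref{lemYes}, it remains to show that $\algA$
fails $\Sigma$ when $b\notin\Sg(g_1,\dots,g_r)$. Suppose that terms
$u_1,\dots,u_m$ satisfy $\Sigma$. For each $j$, the map $(i,h)\mapsto u_i[h,j]$
is constant along links. So $(i,h)\mapsto u_i[h]$ is odd and does not decrease
along arcs. By Observation~\ref{obsSign}, it vanishes on all tied rows.

In Case 1, let $(i,h)$ be a vertex of $K$. By Lemma~\ref{lemCase1}(b), $u_i$ is
clear at $-h$ but not at $h$. The row digraph has a directed path from $(i,-h)$
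to $(i,h)$, and all rows on it are tied. Clearness passes along the links of
this path, and it passes along the order arcs by Lemma~\ref{lemCase1}(a). So
$u_i$ is clear at $h$, a contradiction.

In Case 2, let $(i,h)\to(i,h')$ be an order arc between tied rows. Applying
Lemma~\ref{lemCase2} to $h,-h'$ and to $h',-h'$ gives
\[
 u_i[h,j]=u_i[-h',j]^*=u_i[h',j].
\]
So $u_i[h,j]$ is constant on each strong component of tied rows. For a tied row
$(i,h)$ we obtain $u_i[h,j]=u_i[-h,j]=u_i[h,j]^*$, and therefore $u_i[h,j]=0$
for all $j$. Thus $u_i$ is clear at $h$, contrary to Lemma~\ref{lemCase2}.
\end{proof}

\section{Conclusion}\label{secConclusion}

Three restrictions separate Corollary~\ref{corDichotomy} from a classification
of all strong, linear, idempotent conditions.

The first is semidistributivity. For a regular condition of type I or II that
holds in some $(\Z_p;x-y+z)$, Theorem~\ref{thmMain} determines the answer only
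on $\SD$ inputs. The example of minority terms~\cite{KOVZ} suggests that local
checking will not be enough on the other inputs.

The second is the number of variables. Identities in three or more variables can
force symmetry under groups other than $\Z_2$, as the $G$-terms of~\cite{KaKo}
do, and the row digraph does not detect this.

The third is regularity. Our reduction depends on
Observation~\ref{obsVote}(b), which is incompatible with identities such as
$t(x,y,x)\approx x$ for an operation that depends on all its arguments. In
particular, we do not settle the question of~\cite{KV} about chains of terms of
fixed length for congruence join-semidistributivity~\cite{KK}.

We ask whether $\Sigma$-testing is in $\compP$ or $\EXP$-complete for every
strong, linear, idempotent condition $\Sigma$.

\end{document}
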